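\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\NS}{\mathsf{NSPACE}}
\newcommand{\PS}{\mathsf{PSPACE}}
\newcommand{\NPp}{\mathsf{NP/poly}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{example}{Example}[section]
\newcounter{claimcount}[theorem]
\newcommand{\Claim}[1]{\par\smallskip\refstepcounter{claimcount}\noindent{\sc Claim \theclaimcount: }{\sl #1}\par\smallskip}

\title{The optimal speed of convergence for the realization of an effective subshift: circuits, space and entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

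\begin{document}

\begin{abstract}
Every effective $\Z^d$-subshift is a projective subaction of a sofic subshift of dimension $d+1$. The speed of convergence of such a realization is the width of the strip needed to exclude all illegal patterns of size $k$. We characterize the attainable speeds up to a polynomial. In particular, a block gluing effective subshift has polynomial speed exactly when its language is in $\PS\cap\NPp$ if $d=1$, and in $\NPp$ if $d\ge2$. For $d=1$ and above the number of words, the speed is governed by nondeterministic space. For $d\geq2$, every effective subshift of entropy $h$ has speed $O(2^{(h/d+\varepsilon)k^d})$, even if its language is undecidable, and the constant $1/d$ is optimal. We also determine which languages reduce in polynomial time to the language of a strongly irreducible sofic subshift.
\end{abstract}
\maketitle

\section*{Introduction}

A subshift of $\A^{\Z^d}$ is the set of configurations which avoid a list of patterns. It is of finite type (an SFT) when the list can be taken finite, and effective when it can be taken recursively enumerable. Sofic subshifts, the factors of SFTs, lie in between. Hochman~\cite{Ho} discovered that every effective subshift is the restriction to a sublattice, or projective subaction, of a sofic subshift of higher dimension. One additional dimension is enough~\cite{AS,DRS}.

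This is the symbolic counterpart of Higman's embedding theorem. For groups the cost of the embedding is understood: a finitely generated group embeds in a finitely presented group with polynomial Dehn function if and only if its word problem is in $\mathsf{NP}$~\cite{BORS}. For subshifts, a measure of the cost was introduced by Crumi\`ere, Sablik and Schraudner~\cite{CSS,SS}, refining the distinction between stable and unstable realizations of~\cite{PS}. Their \emph{speed of convergence} $\varphi(k)$ is the width of the strip on which the local rules must hold for the central row to contain only legal patterns of size $k$. They ask for the optimal speed of a subshift, and for its links with dynamical properties.

The known bounds are far apart. For $d=1$, \cite{CSS} gives lower bounds in terms of follower sets and of space complexity. Its upper bounds involve the time, or the exponential of the space, needed to enumerate the forbidden words. The lower bounds do not extend to $d\ge2$, and only the class of bounded speed was characterized.

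In this article we characterize, for all subshifts and all $d$, the attainable speeds up to a polynomial (Theorem~\ref{th:all}). We then express the answer in terms of classical invariants.
\begin{itemize}
\item Under a weak gluing hypothesis, polynomial speed is equivalent to having a language in $\PS\cap\NPp$ if $d=1$, and in $\NPp$ if $d\geq2$. The analogous statement holds at every larger scale (Theorem~\ref{th:main}). So the answer is a \emph{non-uniform} complexity class, although a realization is a finite object.
\item For $d=1$ and $s(k)$ at least $k$ times the number of words of length $k$, speed $O(s)$ is equivalent to having a language in $\NS(s)$. This is exact if there is a periodic point, and holds up to a factor $s^\varepsilon$ in general (Theorem~\ref{th:space}).
\item For $d\ge2$, every effective subshift of entropy $h$ has speed $O(2^{(h/d+\varepsilon)k^d})$, and $1/d$ cannot be lowered (Theorems~\ref{th:entropy} and~\ref{th:sharp}). By contrast, some effective subshifts of dimension one admit no computable bound on the speed~\cite[Example~7.7]{CSS}.
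\item A language reduces in polynomial time to that of a strongly irreducible sofic $\Z^2$-subshift if and only if it is co-recursively enumerable and in $\NPp$ (Theorem~\ref{th:SI}).
\end{itemize}

Our realizations do not enumerate forbidden patterns across the strip. The rows of the strip spell a \emph{guessed} program, which is run on the configuration. The unbounded horizontal directions are used to check that this program accepts nothing illegal. They provide a space-bounded computation when $d=1$ and an unrestricted one when $d\ge2$. The programs are built in Section~\ref{s:prog} and placed in an SFT in Section~\ref{s:constr}. In Section~\ref{s:lower} we extract circuits from an arbitrary realization, by adapting an argument of Fortnow and Santhanam~\cite{FS} on instance compression. The characterizations are in Section~\ref{s:char} and examples in Section~\ref{s:ex}.

\section{Definitions}

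\subsection{Subshifts}

Let $\Sigma\subset\A^{\Z^d}$ be a nonempty subshift. A \emph{$k$-pattern} is an element of $\A^{[0,k)^d}$. It is \emph{legal} if it appears in $\Sigma$. The legal $k$-patterns form the set $\Lang_k(\Sigma)$, and $\Lang(\Sigma)=\bigcup_k\Lang_k(\Sigma)$ is the \emph{language}. The entropy is $\lim_k k^{-d}\log_2|\Lang_k(\Sigma)|$. By compactness, $\Sigma$ is effective if and only if $\Lang(\Sigma)$ is co-recursively enumerable (co-r.e.). We write $\one=e_1+\dots+e_d$.

We use the simulation theorem in the following form.

\begin{theorem}[\cite{AS,DRS}]\label{th:lift}
If $Z$ is an effective $\Z$-subshift and $d\ge2$, then its \emph{lift} $\{(z_{u_1})_{u\in\Z^d}:z\in Z\}$ is sofic.
\end{theorem}

\begin{definition}
$\Sigma$ has the \emph{packing property} if there is a polynomial $g$ such that, for all $k,r\ge1$, any $r^d$ legal $k$-patterns appear together in some legal $rg(k)$-pattern.
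\end{definition}

Block gluing subshifts have this property with $g(k)=k+O(1)$. This includes strongly irreducible subshifts and $\Z$-subshifts with specification. Minimal subshifts with polynomial recurrence function have it too.

\subsection{Speed of convergence}

A \emph{realization} of $\Sigma$ in dimension $D>d$ consists of an SFT $\mathbf T_F\subset\B^{\Z^D}$, given by a finite set $F$ of forbidden patterns, and a map $\pi:\B\to\A$, such that
\[\Sigma=\{\pi(y)|_{\Z^d\times\{0\}}:y\in\mathbf T_F\}.\]
A coloring of a subset of $\Z^D$ is \emph{admissible} if it contains no pattern of $F$. Following~\cite{CSS}, the \emph{speed of convergence} $\varphi_{F,\pi}(k)$ is the least $n$ such that, for every admissible coloring $y$ of $\Z^d\times[-n,n]^{D-d}$, all $k$-patterns of $\pi(y)|_{\Z^d\times\{0\}}$ are legal.

We say that $\Sigma$ \emph{has speed $O(s)$} if it has a realization in dimension $d+1$ with $\varphi_{F,\pi}=O(s)$. The notation $s^{O(1)}$ means $O(s^a)$ for some $a$.

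\subsection{Complexity}

A \emph{gauge} is a nondecreasing space-constructible function $s$ with $s(k)\ge k$. We recall that $\NS(s)$ is closed under complement~\cite{Im,Sz}, and is contained in deterministic space $s^2$ by Savitch's theorem.

A nondeterministic circuit is a Boolean circuit with auxiliary inputs. It accepts a word if it outputs $1$ for some value of these inputs. Let $N_\Sigma(k)$ be the least size of such a circuit which accepts exactly the legal $k$-patterns, letters being coded in binary. Thus $\Lang(\Sigma)\in\NPp$ means $N_\Sigma(k)=k^{O(1)}$.

Sofic subshifts can be described succinctly by periodic formulas, as in~\cite{Or}.

\begin{definition}
A \emph{formula} $\Phi$ of size $\sigma$ has $\sigma$ Boolean variables at each site of $\Z^d$, and at most $\sigma$ clauses. Each clause has at most three literals, taken at the sites $0,e_1,\dots,e_d$. A \emph{solution} is an assignment which satisfies all translates of the clauses, and in which the first $\lceil\log_2|\A|\rceil$ variables of each site code a letter. The configurations coded by the solutions form a sofic subshift $Y(\Phi)$. We say that $\Phi$ is a \emph{$k$-approximation} of $\Sigma$ if $\Sigma\subset Y(\Phi)$ and $\Lang_k(Y(\Phi))=\Lang_k(\Sigma)$.
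\end{definition}

Every sofic subshift is of the form $Y(\Phi)$.

\section{Programs which check a subshift}\label{s:prog}

\subsection{Notion of program}

Let $p_1=3,p_2=5,\dots,p_d$ be the first $d$ odd primes. For $j\geq0$ put
\[P_j=\mathrm{diag}(p_1^j,\dots,p_d^j),\qquad B_j=\prod_i[0,p_i^j)\subset\Z^d,\qquad \Delta_j=|B_j|=(p_1\cdots p_d)^j.\]

\begin{definition}
Fix a finite set $\Gamma$. An \emph{instruction} is a subset of $\A\times\Gamma^{[-2,2]^d}\times\Gamma$, so there are finitely many instructions. A \emph{program} is a nonempty word $\omega=\omega_1\cdots\omega_m$ of instructions. A \emph{run} of $\omega$ on $a\in\A^{\Z^d\times[1,m]}$ is a sequence $y^0,\dots,y^m\in\Gamma^{\Z^d}$ such that
\[\big(a_{v,n},\ y^{n-1}|_{v+[-2,2]^d},\ y^n_v\big)\in\omega_n\qquad\text{for all }v,n.\]
The program \emph{accepts $x\in\A^{\Z^d}$ at order $j$} if it has a run on $a_{v,n}=x_{P_jv+2^jn\one}$. At a given order, it is \emph{complete} if it accepts every $x\in\Sigma$. It is \emph{$k$-sound} if all $k$-patterns of all accepted configurations are legal.
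\end{definition}

A program with a $k$-sound prefix is $k$-sound. Appending the full relation does not change the accepted set.

The drift $2^jn\one$ comes from the geometry of Section~\ref{s:constr}, and we first remove it. Regard an element of $\Gamma^{\Z^d}$ as a fixed number of \emph{registers}, each a configuration over a fixed alphabet. A \emph{plain program of order $j$} is a sequence of steps of two kinds.
\begin{itemize}
\item A local relation of radius one between the old and the new registers, imposed at every site. Such a step can guess a register, shift it, compute sitewise, or test a local condition.
\item $\mathrm{Read}(w)$, for $w\in B_j$, which copies $(x_{P_jv+w})_{v\in\Z^d}$ into a designated register.
\end{itemize}
It accepts $x$ if some execution goes through all the steps.

\begin{lemma}\label{l:plain}
From a plain program of order $j$ and length $\ell$, one can compute a program of length at most $\ell\Delta_j$ which accepts the same configurations at order $j$.
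\end{lemma}
\begin{proof}
Write $2^jn\one=P_jc_n+w_n$ with $w_n\in B_j$. Since $2^j\le p_i^j$, we have $c_n-c_{n-1}\in\{0,1\}^d$. Let $y^n_v$ hold the registers of the plain program at the site $v+c_n$. An instruction can perform this change of frame, alone or together with a step of the first kind. The letter available at $(v,n)$ is $x_{P_j(v+c_n)+w_n}$, so the $n$-th instruction can also perform $\mathrm{Read}(w_n)$. By the Chinese remainder theorem, $w_n$ takes every value in any $\Delta_j$ consecutive times. It suffices to wait for the required one.
\end{proof}

A \emph{ruler of period $r$} in direction $i$ is a binary register which depends only on the $i$-th coordinate and has exactly one $1$ among any $r$ consecutive values. It can be guessed and checked in $O(r)$ steps: add up $r$ successive shifts of it, forbid collisions, and test that the sum is everywhere $1$.

Rulers in the $d$ directions intersect in a coset of $r\Z^d$, which we identify with $r\Z^d$ in the notation. Put a \emph{head} with a finite memory at each of its points. In one step, all heads can make the same unit move, or each head can read, write, guess or test at its position. The heads never collide. Their common itinerary is part of the program and uses no memory.

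\subsection{Programs from formulas}

In the next three propositions, $\Gamma$ and the implied constants depend only on $\A$, $d$ and $\Sigma$. By Lemma~\ref{l:plain}, it is enough to describe plain programs.

\begin{proposition}\label{p:formula}
From $j$ and a formula $\Phi$ of size $\sigma$, one can compute a program of length $(\sigma\Delta_j)^{O(1)}$ which accepts exactly $Y(\Phi)$ at order $j$.
\end{proposition}
\begin{proof}
Attach to the site $v$ the variables and the translated clauses of all sites of $P_jv+B_j$. Then $v$ has $\sigma'=\sigma\Delta_j$ variables and at most $\sigma'$ clauses, and these involve only $v,v+e_1,\dots,v+e_d$. The registers cannot hold all the variables at once, so we use a sweep.

Create heads of period $r=(2d+2)\sigma'$. Each head is in charge of a cube $Q$ of side $r$. Let $\partial Q$ be its inner boundary and $Q_1,\dots,Q_r$ its slices orthogonal to $e_1$. The set $\partial Q\cup Q_i\cup Q_{i+1}$ carries at most $(2d+2)r^{d-1}\sigma'=r^d$ variables. They can thus be stored at distinct sites of $Q$ in one binary register.

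The head first guesses the variables of $\partial Q$, and keeps them until the end. It then guesses the remaining variables slice by slice, those of $Q_{i+1}$ replacing those of $Q_{i-1}$. While $Q_i$ and (if $i<r$) $Q_{i+1}$ are stored, it checks the clauses of $Q_i$ by visiting their variables. It also uses $\mathrm{Read}$ to check that the letters coded in $Q_i$ are those of $x$. A variable of such a clause which lies outside $Q$ belongs to the boundary of an adjacent cube. It is therefore stored at a known relative position.

Each variable is guessed once and each clause is checked, so the accepted set is $Y(\Phi)$. There are $O(r^d\sigma')$ visits, each of length $O(r)$.
\end{proof}

\subsection{Programs from tables}

\begin{proposition}\label{p:table}
Let $d=1$. For all $j,k$ there is a program of length $O(9^jk|\Lang_k(\Sigma)|)$ which is complete and $k$-sound at order $j$.
\end{proposition}
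\begin{proof}
Fix $w\in B_j$. For a word $f$ of length $k$, one computes at all sites $v$ the truth value of $x_{3^jv+w+[0,k)}=f$ in $O(k)$ steps. To do so, compare the letters from right to left, and shift the partial result whenever the next letter belongs to the previous site. Take the disjunction over $f\in\Lang_k(\Sigma)$ and test that it holds everywhere. Repeat for each $w$.
\end{proof}

In higher dimension the table can be guessed in a register, and the program becomes much shorter than the table. The proof uses routing on an array of processors. Such arrays were brought into soficity proofs in~\cite{CGPV}.

\begin{proposition}\label{p:mesh}
Let $d\ge2$ and let $\Sigma$ be effective. From $j,k,r$ one can compute a program of length $(k\Delta_j)^{O(1)}r$ which is $k$-sound at order $j$, and which is complete if $r^d\ge|\Lang_k(\Sigma)|$.
\end{proposition}
\begin{proof}
A \emph{record} is the symbol $\#$ followed by the letters of a $k$-pattern. Its length is $b=k^d+1$. Create heads of period $b$. An \emph{array} $U$ is a register which holds a record $U(v)$ on each segment $bv+[0,b)e_1$, $v\in\Z^d$. The heads perform each of the following operations in $(k\Delta_j)^{O(1)}$ steps:
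\begin{itemize}
\item guess an array, shift it by one record, or test two arrays for equality;
\item for a given $w\in\prod_i[0,bp_i^j)$, \emph{load} the array whose record at $v$ is the $k$-pattern of $x$ at $bP_jv+w$;
\item \emph{relax} $U$, that is, replace it by a guessed array $U'$ such that each $U(v)$ equals $U'(v')$ for some $v'$ with $\|v'-v\|_1\le1$.
\end{itemize}
The program has three stages.

\emph{Guessing the table.} Guess an array $T$. With $O(r)$ operations, test that $T(v+re_i)=T(v+e_{i+1})$ for $i<d$ and that $T(v+re_d)=T(v)$. This means that
\[T(v)=\tau(v_1+rv_2+\dots+r^{d-1}v_d)\]
for a sequence $\tau$ of period $r^d$. Every line of direction $e_1$, and every cube of side $r$, contains all the values of $\tau$.

\emph{Checking the table.} Let $Z'$ be the effective subshift on two binary tracks which forbids, for every $N\ge2$, the words of length $N^d$ whose first track begins with $10^{N-1}1$ and whose second track is zero. Let $Z$ be the effective subshift which forbids $\#f\#$ whenever $f$ lists the letters of an illegal pattern of any size. By Theorem~\ref{th:lift}, membership of registers in a lift of $Z$ or $Z'$ can be tested in $O(1)$ steps, by guessing a preimage in a nearest neighbor SFT.

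For $2\le i\le d$, guess a ruler of period $br$ in direction $i$ and a binary register $H_i$. Test that this pair is in the lift of $Z'$ along the $i$-th coordinate. This forces $H_i\ne0$. Test also that $H_i$ vanishes where the $i$-th coordinate is not a multiple of $b$. The set where $H_2=\dots=H_d=1$ is then a nonempty union of lines which carry records of $T$. Guess a register in the lift of $Z$, and test that it agrees with $T$ on this set.

If the tests succeed, all values of $\tau$ are legal. Conversely, if all values are legal, the tests succeed when $H_i$ marks the multiples of $br^d$.

\emph{Consulting the table.} For each $w$, load the corresponding array, relax it $cr$ times, and test that the result is $T$. The constant $c$ is given by the claim below.

Relaxing never removes a value from an array, so the program is $k$-sound. For completeness, let $\tau$ list the legal $k$-patterns, and apply the following claim in each cube of a partition of $\Z^d$ into cubes of side $r$.

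\Claim{There is $c=c(d)$ with the following property. If $U,T$ are arrays on $[0,r)^d$ and every value of $U$ is a value of $T$, then $cr$ relaxations inside the cube can transform $U$ into $T$.}

We go backwards from $T$. In each round, every site keeps its record or copies that of a neighbor. Any permutation of the cube is a product of at most $(2d-1)r$ rounds of swaps along disjoint edges~\cite{ACG}.

Cut the boustrophedon (snake) path of the cube into intervals, one for each value of $U$, with length the multiplicity of that value. The subgraph induced by an interval has diameter $O(r)$. This follows by induction on $d$, since an interval consists of consecutive full slices and at most two intervals of slices. Now permute $T$ so that each value of $U$ lies in its interval, spread each value over its interval, and permute again to obtain $U$.
\end{proof}

\section{Speed of convergence of a general construction}\label{s:constr}

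\subsection{Checking a program in a slab}

\begin{lemma}\label{l:slab}
Let $K$ be a set of programs. Assume that $K\in\NS(n)$ if $d=1$, and that $K$ is co-r.e.\ if $d\geq 2$. There is a finite set of Wang cubes of dimension $d+1$, labelled by $\A$, with a color $\bot$ used only on bottom faces and a color $\top$ used only on top faces, such that the following holds. An element $a\in\A^{\Z^d\times[1,m]}$ labels a tiling with bottom $\bot$ and top $\top$ if and only if some $\omega\in K$ of length $m$ has a run on $a$.
\end{lemma}
\begin{proof}
We give local rules which may refer to the top and the bottom of the slab. The usual block recoding turns them into Wang cubes. One layer is constant on each horizontal hyperplane and spells $\omega$ vertically. A second layer holds the run. It remains to impose $\omega\in K$.

Let $d=1$. Take a nondeterministic machine for $K$ which works on the $m$ cells of its input. We may assume that it idles after accepting, and that every accepted input is accepted in fewer than $c^m$ steps, for a constant $c$. Each column holds a configuration of the machine and a counter modulo $c^m$, which increases by one from each column to the next. If the counter is $0$, the column holds the initial configuration on $\omega$, and the previous column is accepting. Otherwise the column follows from the previous one by a transition. Carries and zero tests are performed by finite automata running along the columns, so these rules are local. The counter takes every value, hence the rules can be satisfied if and only if $\omega\in K$.

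Let $d\ge2$. Add a layer of \emph{walls}, which are hyperplanes orthogonal to $e_1$. Require that each diagonal $\{(v-ne_1,n):1\le n\le m\}$ meets exactly one wall; one bit carried along the diagonal suffices for this. The walls are then spaced exactly $m$ apart. Let each diagonal carry the instruction of the row in which it meets its wall. The bottom hyperplane now displays the lift of $\cdots\omega\omega\omega\cdots$, with a wall at the beginning of each copy. Forbidding words outside $K$ between consecutive walls defines an effective $\Z$-subshift. By Theorem~\ref{th:lift}, its lift can be imposed by local rules within the bottom hyperplane.
\end{proof}

\subsection{A hierarchy of grids}

We need a variant of Robinson's hierarchy~\cite{Ro} with different horizontal and vertical bases, and we need to control it in strips of finite width.

For $p\ge2$, let $\nu_p(z)$ be the largest $j$ such that $p^j\mid z$, with $\nu_p(0)=\infty$. For $z\neq0$ let $\mu_p(z)=z/p^{\nu_p(z)}\bmod p^2$. Let $\langle\cdot\rangle$ denote truncation to $[-2,2]$.

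Fix $p,q\geq2$. Consider planar patterns in which each column $u$ carries data $\rho(u),\mu(u)\in\Z/p^2$, each row $t$ carries data $\rho'(t),\mu'(t)\in\Z/q^2$, and each cell carries $\delta(u,t)\in[-2,2]$. Such a pattern is \emph{$J$-regular with offsets $(\alpha,\beta)$} if, writing $\nu(u)=\nu_p(u+\alpha)$ and $\nu'(t)=\nu_q(t+\beta)$:
\begin{itemize}
\item $\rho(u)=u+\alpha$ and $\rho'(t)=t+\beta$;
\item $\mu(u)=\mu_p(u+\alpha)$ if $\nu(u)\le J$, and $\mu'(t)=\mu_q(t+\beta)$ if $\nu'(t)\le J$;
\item $\delta(u,t)=\langle\nu(u)-\nu'(t)\rangle$ if $\min(\nu(u),\nu'(t))\le J$.
\end{itemize}
This depends only on $\alpha\bmod p^{J+2}$ and $\beta\bmod q^{J+2}$. The column data determine the first residue: $\rho$ gives $\alpha\bmod p^2$, and the value of $\mu$ on a column with $\nu(u)=j$ refines $\alpha\bmod p^{j+1}$ to $\alpha\bmod p^{j+2}$. Likewise the data of $q^{J+1}$ consecutive rows determine the second.

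\begin{lemma}\label{l:skel}
There are local rules, using additional symbols and called the \emph{$(p,q)$-skeleton}, such that:
\begin{enumerate}
\item some admissible pattern on the quadrant $u,t\ge1$ is $J$-regular with offsets $(0,0)$ for all $J$;
\item if $n\ge q^{J+1}$, every admissible pattern on $\Z\times[-2n,2n]$ is $J$-regular on $\Z\times[-n,n]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Impose $0$-regularity, which is a local condition. In the rows with $q\mid\rho'(t)$, add a counter $a(u,t)\in\Z/p^3$ with the following rule. If $\delta(u,t)=-2$, then $a(u,t)=a(u-1,t)$. Otherwise
\[a(u,t)=a(u-1,t)+1,\qquad \delta(u,t)=\min\big(\nu_p(a(u,t)),3\big)-1,\]
and moreover $\mu(u)=\mu_p(a(u,t))$ if $\delta(u,t)\le0$. These expressions are well defined modulo $p^3$. In the columns with $p\mid\rho(u)$, impose the symmetric rule, with $q$, $\mu'$ and $-\delta$.

For (1), take $a(u,t)=\lfloor u/p^{\nu_q(t)-1}\rfloor$, and symmetrically in the columns.

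For (2), suppose that $j<J$ and that the pattern is $j$-regular on $\Z\times I$, with $I\supset[-n,n]$. Let $t\in I$ satisfy $\nu'(t)=j+1$; such rows exist. In this row $\delta=-2$ wherever $\nu(u)<j$. Index the other columns by $z=(u+\alpha)/p^j$.

If $p\nmid z$, then $\delta=-1$, hence $a\equiv\mu(u)\equiv z\pmod{p^2}$. If $p\mid z$, the counter therefore increases by $2$ modulo $p^2$ from column $z-1$ to column $z+1$. So it increases at column $z$, and $\delta\ne-2$ there. Consequently $a=z+p^2\gamma_t$ for all $z$, with a constant $\gamma_t\in\Z/p$. On a column with $\nu_p(z)=1$ the rule gives $\mu(u)=z/p+p\gamma_t$. Thus $\gamma_t=\gamma$ does not depend on $t$.

Replace $\alpha$ by $\alpha+p^{j+2}\gamma$, which preserves $j$-regularity. Now $a=z$. So $\delta$ is correct on the rows with $\nu'(t)=j+1$, and $\mu$ is correct on the columns with $\nu(u)=j+1$.

The symmetric argument applies along the columns with $\nu(u)=j+1$. It uses the rows of indices $z\pm1$, so we discard $q^j$ rows at each end of $I$. The remaining pattern is $(j+1)$-regular. In total fewer than $q^J\le n$ rows are discarded at each end.
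\end{proof}

\subsection{The construction}

\begin{theorem}\label{th:constr}
Let $s$ be a gauge, and fix $\Gamma$ and an integer $C\geq1$. Assume that for all $j\ge0$ and $k\ge1$, some program $\omega^{j,k}$ of length at most $C^{j+1}s(k)$ is complete and $k$-sound at order $j$. Assume moreover:
\begin{itemize}
\item if $d=1$, that $\Lang(\Sigma)\in\NS(s)$;
\item if $d\ge2$, that the triples $(j,k,\omega^{j,k})$ lie in a co-r.e.\ set $S$, and that $\omega$ is $k$-sound at order $j$ for every $(j,k,\omega)\in S$.
\end{itemize}
Then $\Sigma$ has speed $O(s^{1+\varepsilon})$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
Choose an integer $M>3C$ with $2M\le(M/3C)^{1+\varepsilon}$. For $j\geq1$, let $k_j$ be the largest $k$ such that $3^jC^{j+1}s(k)\le M^j$. Let $K$ consist, for each $j\ge1$, of the programs of length $M^j$ having a prefix $\omega$ of length at most $C^{j+1}s(k_j)$ such that
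\[\omega\text{ is $k_j$-sound at order $j$ (if $d=1$)},\qquad (j,k_j,\omega)\in S\text{ (if $d\ge2$)}.\]
For the finitely many $j$ where $k_j$ does not exist, put all programs of length $M^j$ in $K$. For every $j\geq1$, the set $K$ contains a program of length $M^j$ which is complete at order $j$.

\Claim{$K$ satisfies the hypothesis of Lemma~\ref{l:slab}.}

For $d\geq2$, membership in $K$ is a finite disjunction of co-r.e.\ conditions. Let $d=1$, let $k=k_j$, and consider a prefix $\omega$ of length $\ell$. The constraints of a run at a site $v$ involve only the columns $v-2,\dots,v+2$ of the run and the window
\[x_{3^jv+[0,\,3^j+2^j\ell+k)}.\]
Take the data which satisfy these constraints as the vertices of a graph, with edges given by overlap from $v$ to $v+1$. A vertex has $O(3^j\ell+k)=O(M^j)$ bits. The program $\omega$ fails to be $k$-sound if and only if some vertex is reachable from a cycle, reaches a cycle, and has an illegal $k$-word in its window. Illegal words are recognized in $\NS(s)$ by closure under complement. So failure is recognized in nondeterministic space $O(M^j)$. A second complementation proves the claim.

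\smallskip
We now define an SFT on $\Z^d\times\Z$ with three layers.

\smallskip\noindent\textbf{Layer 1 (configuration).} This layer $X$ takes values in $\A$ and satisfies $X(u,t+1)=X(u+\one,t)$, as in~\cite[Theorem~5.1]{CSS}. So $X(u,t)=x_{u+t\one}$, where $x=X(\cdot,0)$. The map $\pi$ is the projection on this layer.

\smallskip\noindent\textbf{Layer 2 (grids).} For each $i\le d$, put a $(p_i,2)$-skeleton in the coordinates $(u_i,t)$, constant in the other directions. These $d$ skeletons share their row data. A cell is a \emph{node} if, for each $i$, the $i$-th skeleton has $\delta=0$ and $\mu\equiv1\pmod{p_i}$ there. Put also a $(p_1,2M)$-skeleton in the coordinates $(u_1,t)$, which shares its column data with the first skeleton. A cell is a \emph{cut} if this last skeleton has $\delta=0$ and $\mu'\equiv1\pmod{2M}$ there.

\smallskip\noindent\textbf{Layer 3 (wires).} Each face of each cell has a color, possibly blank. A node is one of the cubes of Lemma~\ref{l:slab}, with label $X(u,t)$; none of its faces is blank. In any other cell, opposite faces have the same color. Touching faces have the same color, with one exception: the bottom face of a cut and the top face of the cell below it are either $\bot$ and $\top$ respectively, or both blank.

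\Claim{Let $n=(2M)^j$, where $k_j$ exists. In every admissible pattern on $\Z^d\times[-2n,2n]$, all $k_j$-patterns of $x$ are legal.}

By Lemma~\ref{l:skel}, all skeletons are $(j-1)$-regular for $|t|\le n$. Because of the shared data, their offsets can be written $(\alpha_i,\beta)$ and $(\alpha_1,\beta')$. Put
\[G_j=\big\{(u,t):\ u_i+\alpha_i\equiv p_i^{j-1}\ (\mathrm{mod}\ p_i^j)\text{ for all }i,\quad t+\beta\equiv2^{j-1}\ (\mathrm{mod}\ 2^j)\big\}.\]
In the region $|t|\le n$, regularity has two consequences. On an axis-parallel line through a point of $G_j$, the nodes are exactly the points of $G_j$. On a vertical line through a point of $G_j$, the cuts are exactly the cells with $t+\beta'\equiv(2M)^{j-1}\pmod n$.

Two heights $t_0$ and $t_0+n$ in $(-n,n]$ satisfy the last congruence. The points of $G_j$ with $t_0\le t<t_0+n$ form a copy of $\Z^d\times[1,M^j]$. By the rules of Layer 3, their cubes tile this slab with bottom $\bot$ and top $\top$. The label at position $(v,i)$ of the slab is $x'_{P_jv+2^ji\one}$, for a translate $x'$ of $x$. By Lemma~\ref{l:slab}, a program of $K$ of length $M^j$ accepts $x'$ at order $j$. This program is $k_j$-sound, which proves the claim.

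\Claim{Every $x\in\Sigma$ is $X(\cdot,0)$ in some configuration of the SFT.}

Since $\Sigma$ is shift-invariant, by compactness it suffices to fill the orthant of positive coordinates for every $x\in\Sigma$. Use the skeletons of Lemma~\ref{l:skel}(1). The nodes are then the points of the sets $G_j$, $j\ge1$, with zero offsets. No axis-parallel line meets two of these sets. The cuts divide each $G_j$ into slabs of height $M^j$. Each slab reads a translate of $x$, so it can be tiled by means of a complete program of $K$. Extend the colors along the lines through the nodes, leave all other lines blank, and restrict to the orthant. This proves the claim.

\smallskip
Since $k_j\to\infty$, Claims 2 and 3 show that we have a realization of $\Sigma$. Given $k$, let $j\geq1$ be least such that $(M/3C)^j\ge Cs(k)$. Then $k_j\ge k$, and
\[\varphi_{F,\pi}(k)\le2(2M)^j\le2(M/3C)^{(1+\varepsilon)j}=O(s(k)^{1+\varepsilon}).\qedhere\]
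\end{proof}

\subsection{The case of a periodic point}

As observed in~\cite{CSS}, a periodic point makes it sufficient to check a single row. This removes the loss $s^\varepsilon$.

\begin{theorem}\label{th:per}
Under the hypotheses of Theorem~\ref{th:constr}, if $d=1$ and $\Sigma$ has a periodic point $z$, then $\Sigma$ has speed $O(s)$.
\end{theorem}
\begin{proof}
For $m\ge1$ let $k(m)$ be the largest $k$ with $Cs(k)\le m$. Let $K$ consist, for each $m$, of the programs of length $m$ which are $k(m)$-sound at order $0$, or of all of them if $k(m)$ does not exist. As in Claim 1 above, $K\in\NS(n)$. It contains a complete program of each length.

Each row is low, special or high. Above a low row comes a low or special row, and above any other row comes a high row. Keep Layer 1, and add a layer in which each row is a shift of $z$. The map $\pi$ shows Layer 1 on the special row and the periodic layer elsewhere.

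Divide the high rows into blocks by marking their first rows. The row above the special row is marked. Each block is tiled as a slab by the cubes of Lemma~\ref{l:slab}, with labels given by Layer 1. Each block also carries vertical walls, and a bit along each diagonal forbids it to meet two walls or to leave the block without meeting one. In the block just above the special row, every column is a wall. A block which follows another one keeps exactly every second wall; this is enforced by one bit along its first row.

A block whose walls have period $m$ must have height $m$. So the blocks above a special row have heights $1,2,4,\dots$. If $m$ is a power of $2$, the $2m$ rows above the special row force a translate of it to be accepted at order $0$ by a $k(m)$-sound program. All other rows show a point of $\Sigma$. Conversely, every $x\in\Sigma$ can be put on a special row, using complete programs. We obtain a realization with $\varphi_{F,\pi}(k)\le4Cs(k)$.
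\end{proof}

\section{Lower bounds for the speed of convergence}\label{s:lower}

\subsection{Computational lower bounds}

\begin{proposition}\label{p:strip}
Let $s$ be a gauge. Suppose that $\Sigma$ has a realization in dimension $D$ with $\varphi_{F,\pi}=O(s)$. Then there is a computable sequence of $k$-approximations $\Phi_k$ of size $O(s(k)^{D-d})$. If $d=1$, then $\Lang(\Sigma)\in\NS(s^{D-1})$.
\end{proposition}
\begin{proof}
Let $n=cs(k)$, where the integer $c$ satisfies $\varphi_{F,\pi}\le cs$. Let $r$ bound the side of the patterns of $F$. The variables of $\Phi_k$ at $u$ code a coloring of $(u+[0,r)^d)\times[-n,n]^{D-d}$, and the image by $\pi$ of its symbol at $(u,0)$. With $O(n^{D-d})$ clauses and auxiliary variables, one expresses that this coloring is admissible and agrees with those at the sites $u+e_i$. Then $Y(\Phi_k)$ consists of the images of central rows of admissible strips, so $\Phi_k$ is a $k$-approximation.

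If $d=1$, these colorings are the vertices of a graph, and each has $O(n^{D-1})$ bits. A $k$-word is legal if and only if it labels a path which is reachable from a cycle and reaches a cycle. This can be guessed one vertex at a time.
\end{proof}

The second statement is the argument of~\cite[Theorem~6.2]{CSS}, read nondeterministically. The next bound is of a different nature. Its proof transposes the halving argument of~\cite{FS}, in the nondeterministic form found in~\cite{DvM}. The boundary of a cube plays the role of the compressed instance.

\begin{theorem}\label{th:circuit}
Let $\Sigma$ have the packing property. If $\Sigma$ has a $k$-approximation of size $\sigma$, then $N_\Sigma(k)=(k\sigma)^{O(1)}$, with constants depending only on $\Sigma$.
\end{theorem}
\begin{proof}
Put $r=3^d\sigma g(k)^{d-1}$, $t=r^d$ and $R=rg(k)$. Let $Q=[0,R)^d$. A \emph{collar} is the restriction of a solution of the approximation to $[-1,R]^d\setminus Q$. This set has at most $3^dR^{d-1}$ sites, so there are at most
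\[2^{3^d\sigma R^{d-1}}=2^t\]
collars. A \emph{filling} of a collar $c$ is an assignment on $Q$ which codes letters and which, together with $c$, satisfies all clauses meeting $Q$. Let $V(c)$ be the set of $k$-patterns which appear in some filling of $c$.

A filling can be pasted into a solution from which $c$ comes. Hence $V(c)\subset\Lang_k(\Sigma)$. Moreover $V(c)$ is accepted by a nondeterministic circuit of size $(R\sigma)^{O(1)}$, which has $c$ built in and guesses a filling and a position.

\Claim{For every $U\subset\Lang_k(\Sigma)$ there is a collar $c$ with $|V(c)\cap U|\ge|U|/2$.}

By the packing property, any $t$ elements of $U$ appear inside $Q$ in one point of $\Sigma$. This point is coded by a solution. Therefore $U^t\subset\bigcup_c(V(c)\cap U)^t$, and some $c$ satisfies $|V(c)\cap U|^t\ge2^{-t}|U|^t$. This proves the claim.

\smallskip
Apply the claim repeatedly to the set of legal patterns not yet covered. It follows that $\Lang_k(\Sigma)$ is the union of at most $1+k^d\log_2|\A|$ sets $V(c)$. The disjunction of their circuits has the required size.
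\end{proof}

\subsection{A lower bound in terms of entropy}

The next diagonalization is in the spirit of Destombes and Romashchenko~\cite{DR}.

\begin{theorem}\label{th:sharp}
Let $d\ge2$ and $\theta<1$. There is an effective $\Z^d$-subshift of entropy $h>0$ whose realizations in dimension $d+1$ all satisfy $\varphi_{F,\pi}(k)\ge2^{\theta hk^d/d}$ for all large $k$.
\end{theorem}
\begin{proof}
Let $\A=\{1,\dots,a,\#\}$, where $a\ge2$ and $\log a>\theta\log(a+1)$. For $k\ge3$, let $W_k$ be the set of $k$-patterns which have $\#$ exactly on their boundary. Thus $|W_k|=a^{(k-2)^d}$. Put
\[r=\lceil|W_k|^{1/d}\rceil,\quad n=\lfloor r/k^{d+1}\rfloor,\quad Q=[0,rk)^d\times[-n,n],\quad Q^+=[-k,rk+k)^d\times[-n,n].\]

Enumerate all pairs $(F,\pi)$ in dimension $d+1$. Among the first $k$ pairs, keep those with at most $k$ symbols and with forbidden patterns of side at most $k$. For such a pair and a coloring $c$ of $Q^+\setminus Q$, consider the admissible colorings $y$ of $Q^+$ which extend $c$. Let $E(F,\pi,c)$ be the set of elements of $W_k$ which appear in $\pi(y)|_{[0,rk)^d\times\{0\}}$ for some such $y$.

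Since $|Q^+\setminus Q|=O(r^d/k)$, there are $k\cdot k^{O(r^d/k)}=2^{o(|W_k|)}$ sets of this form. Let $E_k$ be the first subset of $W_k$ which is not one of them. It exists for large $k$; otherwise put $E_k=W_k$. The sequence $(E_k)$ is computable. Let $\Sigma$ forbid $\bigcup_k(W_k\setminus E_k)$. It is effective, and $\log_2a\le h\le\log_2(a+1)$.

Let $(F,\pi)$ realize $\Sigma$, let $k$ be large, and suppose that $\varphi_{F,\pi}(k)\le n$. Place the elements of $E_k$ side by side in $[0,rk)^d$, and put $\#$ everywhere else. This configuration is in $\Sigma$, because the interior of an occurrence of an element of any $W_{k'}$ is a connected component of the symbols other than $\#$. Take a preimage in $\mathbf T_F$, and let $c$ be its restriction to $Q^+\setminus Q$. Then $E_k\subset E(F,\pi,c)$.

Every admissible extension of $c$ can be pasted into the strip $\Z^d\times[-n,n]$ of this preimage. So all elements of $E(F,\pi,c)$ are legal, and $E(F,\pi,c)=E_k$, a contradiction. Hence $\varphi_{F,\pi}(k)>n=a^{(1-o(1))k^d/d}$.
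\end{proof}

\section{Characterization of the speed of convergence}\label{s:char}

\subsection{Up to a polynomial}

\begin{theorem}\label{th:all}
For a $\Z^d$-subshift $\Sigma$ and a gauge $s$, the following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a realization in some dimension $D>d$ with $\varphi_{F,\pi}=s^{O(1)}$.
\item $\Sigma$ has such a realization in dimension $d+1$.
\item $\Sigma$ has $k$-approximations $\Phi_k$ of size $s(k)^{O(1)}$. In addition, $\Lang(\Sigma)$ is decidable in space $s^{O(1)}$ if $d=1$, and the sequence $(\Phi_k)$ is computable if $d\ge2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (2) implies (1). Proposition~\ref{p:strip} and Savitch's theorem show that (1) implies (3). Assume (3). Proposition~\ref{p:formula} turns $\Phi_k$ into a program $\omega^{j,k}$ which is complete and $k$-sound at order $j$. Its length is at most $C^{j+1}s(k)^a$ for some integers $C,a$. If $d\ge2$, the set of triples $(j,k,\omega^{j,k})$ is decidable. So Theorem~\ref{th:constr} applies to the gauge $s^a$, for $a$ large enough.
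\end{proof}

Note that for $d\ge2$ no bound is put on the resources used to compute $\Phi_k$. With the packing property, the approximations disappear from the statement.

\begin{theorem}\label{th:main}
Let $\Sigma$ be an effective $\Z^d$-subshift with the packing property, and let $s$ be a gauge.
\begin{itemize}
\item If $d=1$, then $\Sigma$ has speed $s^{O(1)}$ if and only if $N_\Sigma=s^{O(1)}$ and $\Lang(\Sigma)$ is decidable in space $s^{O(1)}$.
\item If $d\ge2$, then $\Sigma$ has speed $s^{O(1)}$ if and only if $N_\Sigma=s^{O(1)}$.
\end{itemize}
In particular, polynomial speed is equivalent to $\Lang(\Sigma)\in\PS\cap\NPp$ for $d=1$, and to $\Lang(\Sigma)\in\NPp$ for $d\ge2$. These conditions are sufficient even without the packing property.
\end{theorem}
\begin{proof}
Necessity follows from Theorems~\ref{th:all} and~\ref{th:circuit}.

For sufficiency, let $\mathcal C$ be a nondeterministic circuit on $k$-patterns. Define a formula $\Phi(k,\mathcal C)$ as follows. Each site holds a $k$-pattern, and values for the auxiliary inputs and the gates of $\mathcal C$. The clauses say that adjacent patterns overlap correctly, and that the values form an accepting computation. This formula has size $O(k^d+|\mathcal C|)$. It defines the configurations all of whose $k$-patterns are accepted by $\mathcal C$. If $\mathcal C$ accepts exactly $\Lang_k(\Sigma)$, it is a $k$-approximation. For $d=1$ we conclude by Theorem~\ref{th:all}.

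For $d\geq2$, fix integers $c,a$ with $N_\Sigma\le cs^a$. Let $S$ be the set of triples $(j,k,\omega)$ such that $\omega$ is obtained by Proposition~\ref{p:formula} from $j$ and $\Phi(k,\mathcal C)$, for some $\mathcal C$ of size at most $cs(k)^a$ which accepts \emph{only legal} patterns. For each $k$ there are finitely many circuits to try, and for each of them the condition is co-r.e. So $S$ is co-r.e. All its programs are sound, and it contains a complete one for each $(j,k)$. Theorem~\ref{th:constr} applies to a power of $s$.
\end{proof}

\subsection{Sharp bounds}

\begin{theorem}\label{th:space}
Let $\Sigma$ be a $\Z$-subshift and $s$ a gauge with $k|\Lang_k(\Sigma)|=O(s(k))$.
\begin{enumerate}
\item If $\Sigma$ has speed $O(s)$, then $\Lang(\Sigma)\in\NS(s)$.
\item If $\Lang(\Sigma)\in\NS(s)$, then $\Sigma$ has speed $O(s^{1+\varepsilon})$ for every $\varepsilon>0$. If moreover $\Sigma$ has a periodic point, it has speed $O(s)$.
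\end{enumerate}
\end{theorem}
\begin{proof}
The first point is Proposition~\ref{p:strip}. For the second, use the programs of Proposition~\ref{p:table} in Theorems~\ref{th:constr} and~\ref{th:per}.
\end{proof}

\begin{theorem}\label{th:entropy}
Let $d\ge2$. Every effective $\Z^d$-subshift of entropy $h$ has speed $O(2^{(h/d+\varepsilon)k^d})$ for every $\varepsilon>0$.
\end{theorem}
\begin{proof}
Take a rational $\eta$ with $h/d<\eta<h/d+\varepsilon$. For a large integer $c$, the function $r(k)=c\,2^{\lceil\eta k^d\rceil}$ satisfies $r(k)^d\ge|\Lang_k(\Sigma)|$ for all $k$. Proposition~\ref{p:mesh} gives a computable family of complete and $k$-sound programs, of length at most $C^{j+1}k^ar(k)$ for some integers $C,a\geq1$. Apply Theorem~\ref{th:constr} to the gauge $k^ar(k)$, with an exponent close enough to $1$.
\end{proof}

By Theorem~\ref{th:sharp}, no smaller constant can replace $1/d$.

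\subsection{Languages of strongly irreducible sofic subshifts}

Theorem~\ref{th:circuit} also constrains sofic subshifts themselves, and the constraint is exact. For the converse we run computations inside finite rectangles, as in the seas of squares of~\cite{We}, and give them access to guessed circuits.

\begin{theorem}\label{th:SI}
The language of a sofic $\Z^d$-subshift with the packing property is in $\NPp$. A language $L\subset\{0,1\}^*$ is polynomial-time many-one reducible to the language of a strongly irreducible sofic $\Z^2$-subshift if and only if $L$ is co-r.e.\ and in $\NPp$.
\end{theorem}
\begin{proof}
A sofic subshift is defined by a formula, which is a $k$-approximation for every $k$. So the first statement follows from Theorem~\ref{th:circuit}. It gives the direct implication of the second, since both classes are closed under these reductions. Conversely, let $L$ be co-r.e.\ and in $\NPp$.

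\Claim{There are a polynomial $\ell$, a nondeterministic polynomial-time machine $\mathcal M$, an effective $\Z$-subshift $Z$ and a point $z\in Z$ with the following properties, for all pairs $(u,w)$ with $|w|=\ell(|u|)$. If $w$ appears in $Z$ and $\mathcal M$ accepts $(u,w)$, then $u\in L$. If $w$ appears in $z$ and $u\in L$, then $\mathcal M$ accepts $(u,w)$.}

Let $c_j$ be a word of length $2^{O(j)}$ which codes nondeterministic circuits for $L$ at all lengths up to $2^j$. Define a sequence indexed by $i\geq1$, with two tracks. The first track is $\nu_2(i)\bmod2$. On the second, the positions with $\nu_2(i)=j$ spell $\#c_j\#c_j\cdots$.

Among the positions of valuation at least $j$, those of valuation $j$ form the one of the two alternating classes on which the first track is constant. So, for a suitable polynomial $\ell$, the word $c_{\lceil\log_2(n+1)\rceil}$ can be recovered in polynomial time from any factor of length $\ell(n)$. Let $\mathcal M$ apply this decoding to $w$ and run the resulting circuit on $u$, rejecting if the decoding fails. Let $Z$ forbid every $w$ such that $\mathcal M$ accepts $(u,w)$ for some $u\notin L$ with $|w|=\ell(|u|)$. Then $Z$ is effective, and any limit point $z$ of the shifts of our sequence proves the claim.

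\smallskip
We may assume that $\mathcal M$ has one tape, with $u\square$ and $w$ at the beginning of two read-only tracks whose remainder is ignored. We may also assume that its head motion and halting time depend only on $|u|$.

Take the alphabet $\{0,1,\square,\#,*\}$. A \emph{frame for $u$} is a rectangle with boundary $\#$ and interior over $\{0,1,\square\}$, whose lowest interior row begins with $u\square$. It is \emph{large} if the whole space-time diagram of $\mathcal M$ on $u$ fits in its interior. Let $Y$ forbid the large frames for the words $u\notin L$. Frames are connected and contain no $*$. Filling with $*$ thus shows that $Y$ is strongly irreducible. It also shows that a large square frame for $u$ is legal if and only if $u\in L$. This gives the reduction.

\Claim{$Y$ is sofic.}

Add a layer in the lift of $Z$, constant along columns. Mark some cells as \emph{active}. A cell $\#$ is inactive, and activity propagates to adjacent cells other than $\#$. Active cells carry a space-time diagram of $\mathcal M$. The tape is initialized just above a $\#$, from the visible symbols and the layer $Z$, and the head starts in the lower left corner. The head disappears if it meets a $\#$. Rejection is forbidden.

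We must force the interior of every frame to be active. A deterministic finite automaton walking on the plane can check, row by row, that it starts at the lower left interior corner of a frame. As in~\cite{KM}, let each cell carry a set of its states. Require these sets to be closed under transitions, to contain the initial state at every inactive cell, and never to contain the accepting state.

With these rules, each large frame contains an accepting computation, so its word is in $L$. Conversely, take a point of $Y$. Activate exactly the interiors of its frames, which are disjoint. Record the states reached from inactive cells, and use the lift of $z$. Choose accepting computations in the large frames. In the other frames the machine does not reach its halting time, so any computation will do. Hence $Y$ is a factor of a sofic subshift.
\end{proof}

\section{Some classes of speed of convergence}\label{s:ex}

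For $L\subset\{0,1\}^+$, let $\Sigma_L\subset\{0,1,*,\$\}^\Z$ forbid the words $\$u\$$ with $u\in\{0,1\}^+\setminus L$. A word is legal as soon as it contains no forbidden word, and legal words can be joined by $*$. So $\Sigma_L$ has the packing property and a fixed point.

\begin{example}
By Theorem~\ref{th:main}, $\Sigma_L$ has polynomial speed if and only if $L\in\PS\cap\NPp$. This holds for satisfiability. It fails for tautologies, unless $\mathsf{coNP}\subset\NPp$. Example~7.6 of~\cite{CSS} suggests, without proof, that the space complexity of $L$ is always an attainable speed for such subshifts. We see that this would imply $\PS\subset\NPp$.
\end{example}

\begin{example}
Let $s,s'$ be gauges with $s(k)\ge5^k$ and $s'=o(s)$. The nondeterministic space hierarchy theorem gives $L\in\NS(s(n+2))\setminus\NS(s'(n+2))$. By Theorem~\ref{th:space}, $\Sigma_L$ has speed $O(s)$ but not $O(s')$. So these speeds form a strict hierarchy.
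\end{example}

\begin{example}
The packing property cannot be dropped from Theorem~\ref{th:main}. For $d\ge2$, take $L$ decidable and outside $\NPp$. The lift of $\Sigma_L$ is sofic, so it has bounded speed, although its language is not in $\NPp$.

For $d=1$, take a $\PS$-complete $L$. Keep the points of $\Sigma_L\cap\{0,1,\$\}^\Z$ in which the binary digits occupy an interval. An automaton with polynomially many bits of memory can store this interval if its length is at most $k$. It can then decide $L$ while reading the following symbols $\$$, rejection being forbidden. This gives $k$-approximations of polynomial size. By Theorem~\ref{th:all}, this subshift has polynomial speed, and its language is $\PS$-complete.
\end{example}

Two questions remain open. We do not know whether the factor $s^\varepsilon$ in Theorem~\ref{th:space} can be removed for subshifts without periodic points. We also do not know the analogue of Theorem~\ref{th:all} for realizations by an SFT, with no factor map.

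\end{document}
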